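\documentclass{article}
\usepackage[a4paper,scale=.75]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\n}{\mathrm n}
\newcommand{\p}{\mathrm p}
\newcommand{\io}{\mathrm a}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\fh}{\mathfrak h}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\loc}{\mathrm{loc}}

\title{Unique determination of the doping profile from laser-beam-induced currents in the stationary semiconductor equations}
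\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the inverse problem of laser-beam-induced current imaging for the stationary drift-diffusion system with Boltzmann statistics, trap-assisted recombination and ionic carriers, in two and three dimensions. Each experiment returns one number, the current between two short-circuited contacts. We prove that the currents produced by arbitrarily weak superpositions of laser beams determine any bounded doping profile. The only exceptions are homogeneous samples with equal mobilities, which give no signal. When the mobilities differ, light confined to an arbitrarily small window determines a piecewise constant doping in the whole device. In three dimensions it also determines any bounded doping that is known in a surface layer meeting the window.
\end{abstract}

\tableofcontents

\section{Introduction}

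The doping profile governs the electrical behavior of a semiconductor, and it is hard to measure without damaging the sample. Optical methods avoid this difficulty. A laser creates electron-hole pairs, the built-in field separates them, and a signal is read at two contacts. This is the principle of the laser-beam-induced current (LBIC) technique \cite{BFI} and of lateral photovoltage scanning \cite{AFR,Piani}. It leads to an inverse problem for the drift-diffusion system with generation, in which the doping is an unknown source in the Poisson equation.

Abdel, Blaustein, Chainais-Hillairet, Herda and Moatti \cite{ABCHM} recently proved existence and uniform bounds for this system, with mobile ions and arbitrarily large generation. They showed that the current through a contact is well defined, and they computed LBIC signals. They note that such measurements aim at recovering the doping, but they treat only the forward problem. The goal of this paper is to prove that the inverse problem has a unique solution.

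\subsection{The stationary equations and the inverse problem}

In a bounded domain $\Omega\subset\R^d$, $d\in\{2,3\}$, we consider the scaled system
\begin{subequations}\label{eq:model}
\begin{align}
-\nabla\cdot(\mu_\n n_\n\nabla v_\n)&=G-R,\\
-\nabla\cdot(\mu_\p n_\p\nabla v_\p)&=G-R,\\
-\lambda^2\Delta\psi&=n_\p-n_\n+z_\io n_\io+C.
\end{align}
Here $G$ is the optical generation rate, $C$ the doping and $\psi$ the electric potential. The densities of electrons, holes and ions are
\begin{equation}
n_\n=e^{v_\n+\psi},\qquad n_\p=e^{v_\p-\psi},\qquad n_\io=\cF(v_\io-z_\io\psi),\qquad \cF(\eta)=\frac{S_\io}{1+e^{-\eta}},
\end{equation}
where the constant $v_\io$ is fixed by $\int_\Omega n_\io\dx=M_\io$. The recombination term is $R=r\,(n_\n n_\p-1)$, with the Shockley--Read--Hall, radiative and Auger rates
\begin{equation}
r(n_\n,n_\p)=\frac1{\tau_\n n_\n+\tau_\p n_\p+\tau_0}+r_{\rm rad}+c_\n n_\n+c_\p n_\p.
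\end{equation}
The boundary consists of two short-circuited contacts, $\Gamma^D=\Gamma_1\cup\Gamma_2$, and an insulating part $\Gamma^N$:
\begin{equation}
v_\n=v_\p=0,\quad\psi=\psi^D\ \text{ on }\Gamma^D,\qquad \nabla v_\n\cdot\nu=\nabla v_\p\cdot\nu=\nabla\psi\cdot\nu=0\ \text{ on }\Gamma^N.
\end{equation}
\end{subequations}
The ions are described as in \cite{ABCHM}. For $z_\io=0$ the equations are those used for laser scanning in \cite{AFR}. The measured quantity is the current through $\Gamma_2$,
\begin{equation}\label{eq:current}
I(G)=\int_\Omega(\mu_\n n_\n\nabla v_\n-\mu_\p n_\p\nabla v_\p)\cdot\nabla\chi\dx,
\end{equation}
where $\chi$ is any smooth function equal to $0$ on $\Gamma_1$ and to $1$ on $\Gamma_2$. We ask whether $G\mapsto I(G)$ determines $C$.

The mathematical study of LBIC goes back to Busenberg, Fang and Ito \cite{BFI}, and well-posedness for small $G$ is proved in \cite{BFI,FI96}. For weak light the current is approximately linear in $G$, and the kernel of this linear map is called the LBIC image. Fang and Ito showed that the image detects the presence of defects \cite{FI92}, but that it does not determine the doping, even in one dimension \cite{FI94}. Later works identify a few parameters of a diode \cite{FIR}, discuss identifiability in reduced models \cite{BELM}, or reconstruct the doping numerically \cite{Piani}. In \cite{Piani} it is stressed that the illuminated region is often much smaller than the region where the doping is sought. We know of no earlier uniqueness theorem for a general doping profile from such measurements in two or three dimensions.

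The present paper obtains uniqueness from the nonlinear dependence of the current on the light. The doping may be large and discontinuous, and it may change sign.

\subsection{Main results}

We write $W^{1,m}_D$ for the functions in $W^{1,m}(\Omega)$ with zero trace on $\Gamma^D$, $m'$ for the conjugate exponent, and $W^{-1,m}_D$ for the dual of $W^{1,m'}_D$. The operator $(-\Delta)^{-1}$ carries the homogeneous mixed boundary conditions.

\begin{assumption}\label{ass}
The domain $\Omega$ is connected and Lipschitz. The contacts $\Gamma_1,\Gamma_2$ are disjoint closed Lipschitz parts of $\partial\Omega$ with positive surface measure. For some $q\in(d,\infty)$,
\begin{equation}\label{eq:iso}
-\Delta:W^{1,q}_D\to W^{-1,q}_D\quad\text{is an isomorphism.}
\end{equation}
The constants $\lambda,\mu_\n,\mu_\p,\tau_\n,\tau_\p,S_\io>0$, $\tau_0,r_{\rm rad},c_\n,c_\p\ge0$ and $z_\io\in\mathbb Z$ are given. The unknown is the \emph{sample}
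\[
(C,\psi^D,M_\io)\in L^\infty(\Omega)\times W^{1,q}(\Omega)\times(0,|\Omega|S_\io).
\]
\end{assumption}

Condition \eqref{eq:iso} concerns the geometry only. It holds for planar domains that are regular in the sense of Gr\"oger \cite{Groger}, for the three-dimensional device geometries of \cite{DR}, and, by reflection, for a box with contacts on two opposite faces.

In the dark, the thermal equilibrium $v_\n=v_\p=0$ solves \eqref{eq:model}. Its potential $\psi_0$ is the unique bounded solution of a monotone Poisson equation, see \cite{Markowich,ABCHM}, and $\psi_0\in W^{1,q}(\Omega)$ by \eqref{eq:iso}. We call a sample \emph{homogeneous} if $\psi_0$ is constant. For small $G\in L^q(\Omega)$ there is exactly one solution near the equilibrium (Lemma~\ref{lem:forward}), and $I(G)$ always refers to that solution.

Quantities attached to a second sample carry a tilde. Two samples \emph{coincide} if $C=\tilde C$, $\psi_0=\tilde\psi_0$ and $z_\io M_\io=z_\io\tilde M_\io$.

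\begin{definition}\label{def:data}
Let $\omega\subset\Omega$ be open and nonempty. A \emph{complete family of beams} on $\omega$ is a set $\mathcal G$ of nonnegative functions, vanishing outside $\omega$, whose span is dense in $L^q(\omega)$. Two samples are \emph{indistinguishable on $\omega$} if, for one such family and some $\varepsilon_0>0$,
\[
I(G)=\tilde I(G)\quad\text{for all finite sums }G=\textstyle\sum_jt_jg_j\text{ with }g_j\in\mathcal G,\ t_j\ge0,\ \|G\|_{L^q}<\varepsilon_0.
\]
\end{definition}

\begin{example}[Laser beams]
Fix a width $\sigma>0$ and write $x=(x',x_d)$. The Gaussian spots and the Gaussian beams with Lambert--Beer absorption,
\[
\mathbf 1_\omega\, e^{-|x-x_0|^2/2\sigma^2}\qquad\text{and}\qquad \mathbf 1_\omega\, e^{-|x'-x_0'|^2/2\sigma^2}e^{-ax_d},
\]
form complete families when $x_0$, respectively $(x_0',a)$, ranges over any nonempty open set. Indeed, if $f\in L^{q'}(\omega)$ annihilates the family, then $f$ times a fixed Gaussian has an entire Laplace transform that vanishes on an open subset of $\R^d$.
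\end{example}

\begin{example}[The LBIC image is not enough]
Let $\Omega=(0,1)^d$, with contacts at $x_1=0$ and $x_1=1$. For every sample whose potential $\psi_0$ does not depend on $x_1$, the adjoint state of Section~\ref{sec:adjoint} in the dark is $(x_1,-x_1,0)$. By \eqref{eq:first}, $I'(0)=0$ for all these samples.
\end{example}

Our first result settles the problem when the light can reach the whole sample.

\begin{theorem}\label{thm:full}
Under Assumption~\ref{ass}, two samples that are indistinguishable on $\Omega$ coincide, unless $\mu_\n=\mu_\p$ and both are homogeneous. In this exceptional case both currents vanish identically.
\end{theorem}

The second result concerns light confined to a window. We call $C$ \emph{piecewise constant} if there are relatively closed sets $S\subset\Sigma\subset\Omega$ with the following properties: $C$ is locally constant in $\Omega\setminus\Sigma$, the set $\Sigma$ is a Lipschitz graph near each point of $\Sigma\setminus S$, and $S$ has zero $(d-1)$-dimensional Hausdorff measure. Neither the junctions $\Sigma$ nor the values of $C$ are assumed known.

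\begin{theorem}\label{thm:window}
Under Assumption~\ref{ass}, let $\mu_\n\ne\mu_\p$, and consider two samples that are indistinguishable on a nonempty open set $\omega\subset\Omega$.
\begin{itemize}
\item[(i)] We have $C=\tilde C$ almost everywhere in $\omega$.
\item[(ii)] If $C$ and $\tilde C$ are piecewise constant, the samples coincide.
\item[(iii)] Let $d=3$, and let $K\subset\Omega$ be compact, with $\Omega\setminus K$ connected and meeting $\omega$. If $C=\tilde C$ almost everywhere in $\Omega\setminus K$, the samples coincide.
\end{itemize}
\end{theorem}

Homogeneous samples show that the condition $\mu_\n\ne\mu_\p$ cannot be dropped. Combining (i) and (iii), we find that a thin illuminated layer below the surface reveals the whole bulk, without prior information.

\begin{corollary}
Let $d=3$ and $\mu_\n\neq\mu_\p$, and let $\omega=\Omega\setminus K$ be connected, with $K\subset\Omega$ compact. Two samples that are indistinguishable on $\omega$ coincide.
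\end{corollary}

The proofs have three steps. First, we use $U=(-\Delta)^{-1}G$ as the control. It enters the equations without derivatives. A narrow spike in $U$ therefore shifts $\mu_\n n_\n$ and $\mu_\p n_\p$ by the same amount $t$ at one point, and leaves the field unchanged in the limit. As a function of $t$, the Shockley--Read--Hall rate has a pole. The data determine its position and residue, and hence both densities up to a reflection, wherever the current is sensitive to light.

Second, we show that this sensitivity cannot vanish on a ball at all weakly illuminated states, apart from the exceptional case. This is the main difficulty, since it can vanish identically in the dark. We use rapidly oscillating light and the coupling through the Poisson equation.

Third, we recover the solution operator of the linearized continuity equations in the known region, and we use it to probe the rest of the sample.

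Several tools are borrowed. Spikes are the classical variations of optimal control \cite{LY}. The use of higher derivatives of nonlinear data goes back to \cite{KLU,FO,LLLS}, and Salo and Tzou \cite{ST} showed that one scalar output can suffice for semilinear equations. The adjoint description of the LBIC image appears in \cite{FIR}. Our third step follows Isakov's singular solutions \cite{Isakov} for (ii), and Sylvester--Uhlmann \cite{SU} and Ammari--Uhlmann \cite{AU} for (iii).

The results use superposed beams and give no stability estimate. They do not cover the Fermi--Dirac statistics allowed in \cite{ABCHM}.

\subsection{Outline}

Section~\ref{sec:forward} treats the forward problem, its adjoint and the two types of perturbations. In Section~\ref{sec:local} we determine the doping in the illuminated region, which proves Theorem~\ref{thm:full} and Theorem~\ref{thm:window}(i). Section~\ref{sec:far} completes the proof of Theorem~\ref{thm:window}. Two classical lemmas are recalled in the appendix.

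\section{The forward problem}\label{sec:forward}

From now on we set
\[
z=z_\io,\quad\alpha=1/\mu_\n,\quad\beta=1/\mu_\p,\quad P=\mu_\n n_\n,\quad Q=\mu_\p n_\p,\quad W=P-Q,
\]
and we regard $R$ as a function of $(P,Q)$. For $\psi\in C(\overline\Omega)$, the mass constraint defines $v_\io$ as an analytic function of $\psi$. We put $\eta=v_\io-z\psi$ and $\cM(\psi)=z\cF(\eta)$. Then
\begin{equation}\label{eq:Mprime}
\cM'(\psi)\varphi=-z^2\cF'(\eta)\,(\varphi-\langle\varphi\rangle),
\end{equation}
where $\langle\varphi\rangle$ is the mean of $\varphi$ with weight $\cF'(\eta)$. This operator is symmetric and nonpositive.

\subsection{Steady states under weak illumination}

Let $U=(-\Delta)^{-1}G$, and write $P=U+\hat P$, $Q=U+\hat Q$ and $y=(\hat P,\hat Q,\psi)$. The equilibrium is $y_0=(P_0,Q_0,\psi_0)$, with $P_0=\mu_\n e^{\psi_0}$ and $Q_0=\mu_\p e^{-\psi_0}$. Let $X_m=(W^{1,m}_D)^3$. For $y\in y_0+X_q$, the weak form of \eqref{eq:model} is $\cE(y,U;\xi)=0$ for all $\xi\in X_{q'}$, where
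\begin{multline*}
\cE(y,U;\xi)=\int_\Omega\Big[(\nabla\hat P-P\nabla\psi)\cdot\nabla\xi_1+(\nabla\hat Q+Q\nabla\psi)\cdot\nabla\xi_2+R\,(\xi_1+\xi_2)\\
+\lambda^2\nabla\psi\cdot\nabla\xi_3+\big(\alpha P-\beta Q-\cM(\psi)-C\big)\xi_3\Big]\dx.
\end{multline*}
This expression makes sense for every small $U\in C(\overline\Omega)$. Solutions satisfy
\begin{equation}\label{eq:Wpsi}
\Delta W=\nabla\cdot\big((P+Q)\nabla\psi\big),\qquad\lambda^2\Delta\psi=\alpha P-\beta Q-\cM(\psi)-C,
\end{equation}
and the current, as a function of $U$, is
\begin{equation}\label{eq:IU}
I[U]=\cE\big(y,U;(\chi,-\chi,0)\big)=\int_\Omega\big(\nabla W-(P+Q)\nabla\psi\big)\cdot\nabla\chi\dx.
\end{equation}
With $r_0=r(e^{\psi_0},e^{-\psi_0})$, we also introduce the symmetric operator
\[
\cA u=\big(-\nabla\cdot(P_0\nabla u_1)+r_0(u_1+u_2),\ -\nabla\cdot(Q_0\nabla u_2)+r_0(u_1+u_2)\big),
\]
which is coercive on $(W^{1,2}_D)^2$.

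\begin{lemma}\label{lem:forward}
There are a ball $\cB=\{U\in C(\overline\Omega):\|U\|_\infty<\delta\}$ and a bounded analytic map $\cB\ni U\mapsto y_U\in y_0+X_q$ such that $y_U$ is the only solution near $y_0$. The densities stay between positive constants. The linearization $L_U=D_y\cE(y_U,U;\cdot):X_q\to X_{q'}^*$ has a uniformly bounded inverse. If $U_k,U\in\cB$ and $U_k\to U$ almost everywhere, then $y_{U_k}\to y_U$ in $W^{1,q}$.
\end{lemma}

\begin{proof}
The embedding $W^{1,q}(\Omega)\subset C(\overline\Omega)$ is compact. Hence $(y,U)\mapsto\cE(y,U;\cdot)$ is analytic near $(y_0,0)$, and $L_0$ is a compact perturbation of a triangular operator with diagonal $(-\Delta,-\Delta,-\lambda^2\Delta)$. By \eqref{eq:iso}, $L_0$ is Fredholm of index zero.

For $\dot y=(\dot P,\dot Q,\dot\psi)$, the first two components of $L_0\dot y$ are $\cA u$, where
\begin{equation}\label{eq:u}
u_1=\dot P/P_0-\dot\psi,\qquad u_2=\dot Q/Q_0+\dot\psi.
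\end{equation}
So $L_0\dot y=0$ gives $u=0$. The third component then reads $-\lambda^2\Delta\dot\psi+(\alpha P_0+\beta Q_0-\cM'(\psi_0))\dot\psi=0$, whence $\dot y=0$. The analytic implicit function theorem applies.

Decreasing $\delta$, we may assume that $\|L_0^{-1}D_y\cE-\mathrm{Id}\|\le1/2$ for $U\in\cB$ and $y$ in a ball containing all the $y_U$. This bounds $L_U^{-1}$ and gives
\[
\|y_{U_k}-y_U\|_{X_q}\le2\|L_0^{-1}\|\,\|\cE(y_U,U_k;\cdot)\|_{X_{q'}^*}.
\]
The right-hand side tends to zero by dominated convergence.
\end{proof}

We take the same $\delta$ for both samples. Given the window $\omega$, we work with the convex set
\[
\cU=\{U\in\cB:\ U=(-\Delta)^{-1}g\text{ for some }g\in C_c^\infty(\omega)\}.
\]
Its elements lie in $W^{1,q}_D$ and are smooth in $\Omega$. We may add small functions of $C_c^\infty(\omega)$ to them. Restricting to segments gives two facts that we use repeatedly. An analytic function that vanishes near one point of $\cU$ vanishes on $\cU$. If a product of two analytic functions vanishes on $\cU$, then so does one factor.

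\subsection{Observables and adjoint states}\label{sec:adjoint}

We need other functionals besides the current. An \emph{observable} is a pair $(h^D,\ell)$, where $h^D$ is $0$ or $(\chi,-\chi,0)$ and $\ell=(\ell_1,\ell_2,\ell_3)$ is a triple of finite signed measures on $\Omega$. Its value is
\[
J[U]=\cE(y_U,U;h^D)-\ell(P_U,Q_U,\psi_U).
\]
The current corresponds to $h^D=(\chi,-\chi,0)$ and $\ell=0$. By Lemma~\ref{lem:forward} and duality, there is a unique \emph{adjoint state} $h_U=(h_1,h_2,h_3)\in h^D+X_{q'}$ such that
\begin{equation}\label{eq:adjweak}
D_y\cE(y_U,U;h_U)\,\dot y=\ell(\dot y)\qquad\text{for all }\dot y\in X_q.
\end{equation}
It is bounded in $W^{1,q'}$ uniformly in $U$. We call $s_U=h_1+h_2$ the \emph{sensitivity}, and we omit the index $U$ when it is clear. In $\Omega$,
\begin{subequations}\label{eq:adj}
\begin{align}
-\Delta h_1-\nabla\psi\cdot\nabla h_1+R_P\,s+\alpha h_3&=\ell_1,\label{eq:adj1}\\
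-\Delta h_2+\nabla\psi\cdot\nabla h_2+R_Q\,s-\beta h_3&=\ell_2,\label{eq:adj2}\\
-\nabla\cdot(\lambda^2\nabla h_3-P\nabla h_1+Q\nabla h_2)-\cM'(\psi)h_3&=\ell_3.\label{eq:adj3}
\end{align}
\end{subequations}
For the current at $U=0$, the change of variables \eqref{eq:u} shows that $h_3=0$ and $\cA(h_1,h_2)=0$.

\begin{lemma}\label{lem:adjoint}
(a) Let $V=(-\Delta)^{-1}g$ with $g\in L^q(\Omega)$, and let $(\dot P,\dot Q,\dot\psi)$ be the derivative of $(P_U,Q_U,\psi_U)$ in the direction $V$. Then
\begin{align}
J'[U]V&=-\int_\Omega g\,s\dx,\label{eq:first}\\
J''[U](V,V)&=\int_\Omega\Big[-2\nabla\dot\psi\cdot(\dot P\nabla h_1-\dot Q\nabla h_2)+s\,R''(\dot P,\dot Q)^2-h_3\,\cM''(\psi)(\dot\psi,\dot\psi)\Big]\dx.\label{eq:second}
\end{align}
(b) Let $\ell$ have a bounded density in an open set $O\subset\Omega$. For every $m<\infty$, the functions $\psi,h_1,h_2$ are bounded in $W^{2,m}_\loc(O)$ and $h_3$ is bounded in $W^{1,m}_\loc(O)$, uniformly in $U\in\cB$. If $U_k\to U$ almost everywhere in $\Omega$, with $U_k,U\in\cB$, then $\hat P$, $\hat Q$, $\cM(\psi)$, $\nabla\psi$, $h$, $\nabla h_1$ and $\nabla h_2$ converge locally uniformly in $O$.
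\end{lemma}

\begin{proof}
(a) In the definition of $J$ we may replace $h^D$ by the adjoint state $h$ at the base point. We then differentiate once and twice. By \eqref{eq:adjweak}, the terms that are linear in the highest derivative of $y_U$ cancel. This gives \eqref{eq:second} and $J'[U]V=D_U\cE(y_U,U;h)V-\ell(V,V,0)$. Since
\[
D_U\cE(y_U,U;h)V=D_y\cE(y_U,U;h)(V,V,0)-\int_\Omega\nabla V\cdot\nabla s\dx
\]
and $s\in W^{1,q'}_D$, we obtain \eqref{eq:first}.

(b) The bound on $\psi$ follows from \eqref{eq:Wpsi}. If $h$ is bounded in $W^{1,m}_\loc$ for some $m>1$, then \eqref{eq:adj1}--\eqref{eq:adj2} bound $h_1,h_2$ in $W^{2,m}_\loc$. By Sobolev's inequality and \eqref{eq:adj3}, all of $h$ is then bounded in $W^{1,m^*}_\loc$, with $m^*$ a Sobolev exponent of $m$. We start from $m=q'$ and iterate.

By Lemma~\ref{lem:forward} and dominated convergence, every weak limit of $h_{U_k}$ in $W^{1,q'}$ solves \eqref{eq:adjweak} at $U$, so it equals $h_U$. The convergences now follow from compact embeddings.
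\end{proof}

\begin{corollary}\label{cor:data}
If two samples are indistinguishable on $\omega$, then for all $U\in\cU$ the sensitivities of their currents satisfy $s_U=\tilde s_U$ in $\omega$.
\end{corollary}

\begin{proof}
Given $g_1,\dots,g_m\in\mathcal G$, the function $t\mapsto(I-\tilde I)[(-\Delta)^{-1}\sum_jt_jg_j]$ is analytic on a convex neighborhood of $0$. It vanishes for small positive $t_j$, hence wherever its argument lies in $\cB$. By density, $I=\tilde I$ on $\cB\cap(-\Delta)^{-1}L^q(\omega)$. We conclude by \eqref{eq:first}.
\end{proof}

\subsection{Concentrated and oscillating perturbations}

Fix $\phi\in C_c^\infty(\R^d)$ with $0\le\phi\le1=\phi(0)$. Given $U\in\cU$, $x_0\in\omega$ and $|t|<\delta-\|U\|_\infty$, a \emph{spike} is the family
\begin{equation}\label{eq:spike}
U_\varepsilon=U+t\,\phi\big((\cdot-x_0)/\varepsilon\big),\qquad\varepsilon\to0.
\end{equation}
It lies in $\cU$ for small $\varepsilon$ and tends to $U$ almost everywhere. A family $(A_U)_{U\in\cU}$ of continuous functions on a ball $B\subset\omega$ is called \emph{stable} if $A_{U_\varepsilon}\to A_U$ locally uniformly along every spike. The quantities listed in Lemma~\ref{lem:adjoint}(b) are stable. By contrast,
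\begin{equation}\label{eq:shift}
(P_{U_\varepsilon},Q_{U_\varepsilon})(x_0)\to(P_U(x_0)+t,\ Q_U(x_0)+t).
\end{equation}

\begin{lemma}\label{lem:spike}
Let $B\subset\omega$ be a ball.
\begin{itemize}
\item[(a)] Let $A_U,A_U'$ be stable vector fields such that $\nabla\cdot(UA_U+A_U')$ is locally bounded in $B$, uniformly in $U\in\cU$. Then $A_U=0$ for all $U\in\cU$.
\item[(b)] Let $\varsigma\in\{-1,0,1\}$. If $W_U+\varsigma\tilde W_U$ does not depend on $U\in\cU$ in $B$, then
\begin{equation}\label{eq:grad}
\nabla\psi_U+\varsigma\nabla\tilde\psi_U=0\quad\text{in }B\text{ for all }U\in\cU.
\end{equation}
\item[(c)] If $\mu_\n\ne\mu_\p$ and $\varsigma\in\{0,1\}$, then \eqref{eq:grad} is impossible.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Take a spike at $x_0\in B$ with $t\neq0$, and evaluate the vector field at $x_0+\varepsilon x$. As a function of $x$, it converges locally uniformly to $(U(x_0)+t\phi(x))A_U(x_0)+A_U'(x_0)$, and its divergence is $O(\varepsilon)$. Thus $A_U(x_0)\cdot\nabla\phi\equiv0$. Since $\phi$ is nonzero and compactly supported, $A_U(x_0)=0$.

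(b) By \eqref{eq:Wpsi}, the divergence of $(P+Q)\nabla\psi+\varsigma(\tilde P+\tilde Q)\nabla\tilde\psi$ equals $\Delta(W_0+\varsigma\tilde W_0)$, which is locally bounded. Apply (a) with $A_U=2(\nabla\psi_U+\varsigma\nabla\tilde\psi_U)$.

(c) By \eqref{eq:grad} and the Poisson equations, $(1+\varsigma)(\alpha-\beta)U+\Xi_U=C+\varsigma\tilde C$ in $B$, with $\Xi_U$ stable. Subtract the same identity for $U=0$ and evaluate at the center of a spike on $0$. The limit is $(1+\varsigma)(\alpha-\beta)t=0$, which is absurd.
\end{proof}

\begin{lemma}\label{lem:osc}
Let $U\in\cU$, let $B\subset\omega$ be a ball, $\varphi\in C_c^\infty(B)$ and $|e|=1$. Set
\[
\zeta_k=k^{-1}\varphi\sin(k\,e\cdot x),\qquad b_k=\nabla\psi_U\cdot\nabla\zeta_k.
\]
As $k\to\infty$, the derivatives in the direction $V=\Delta\zeta_k$ satisfy
\[
\dot P=\Delta\zeta_k+b_k+o(1),\qquad\dot Q=\Delta\zeta_k-b_k+o(1),\qquad\dot\psi=\frac{\alpha-\beta}{\lambda^2}\,\zeta_k+\rho_k,
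\]
where $\rho_k\to0$ in $W^{1,q}(\Omega)$ and $\lambda^2\Delta\rho_k=(\alpha+\beta)b_k+o(1)$. All terms $o(1)$ are uniform on $\Omega$.
\end{lemma}

\begin{proof}
The derivative $\dot y$ of $y_U$ solves $L_U\dot y+D_U\cE\,V=0$. Put $c=(\alpha-\beta)/\lambda^2$ and $w_k=(b_k,-b_k,c\zeta_k)\in X_q$. The three components of the residual $L_Uw_k+D_U\cE\,V$ are
\begin{gather*}
-\Delta b_k+\nabla\cdot\big((V+b_k)\nabla\psi+cP\nabla\zeta_k\big)+(R_P+R_Q)V+(R_P-R_Q)b_k,\\
\Delta b_k-\nabla\cdot\big((V-b_k)\nabla\psi+cQ\nabla\zeta_k\big)+(R_P+R_Q)V+(R_P-R_Q)b_k,\\
(\alpha+\beta)b_k-c\,\cM'(\psi)\zeta_k.
\end{gather*}
We use the identities
\[
\Delta b_k-\nabla\cdot(V\nabla\psi)=\nabla\cdot(2\nabla^2\psi\,\nabla\zeta_k-\Delta\psi\,\nabla\zeta_k),\qquad
\varrho V=\nabla\cdot(\varrho\nabla\zeta_k)-\nabla\varrho\cdot\nabla\zeta_k,
\]
with $\varrho=R_P+R_Q\in W^{1,q}(\Omega)$. Up to a uniformly small term, each component becomes a sum of terms $\nabla\cdot(A\nabla\zeta_k)$ and $A'\cdot\nabla\zeta_k$, with fixed coefficients in $L^q$.

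Since $\nabla\zeta_k\to0$ weakly-$*$ in $L^\infty$, the residual tends to zero weakly in $X_{q'}^*$. Hence $\dot y-w_k\to0$ weakly in $X_q$, and therefore uniformly. This gives the expansions of $\dot P$ and $\dot Q$. The linearized Poisson equation then gives the equation for $\rho_k$. Its right-hand side tends to zero weakly in $L^q$, hence strongly in $W^{-1,q}_D$, and \eqref{eq:iso} concludes the proof.
\end{proof}

\section{Determination of the doping in the illuminated region}\label{sec:local}

In this section we work in one of two cases:
\begin{itemize}
\item[(A)] $\mu_\n\ne\mu_\p$, and $\omega$ is arbitrary;
\item[(B)] $\mu_\n=\mu_\p$, $\omega=\Omega$, and the first sample is not homogeneous.
\end{itemize}

\subsection{Non-degeneracy of the signal}

We first describe observables that do not respond to light in a ball. The second setting below will serve in Section~\ref{sec:far}.

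\begin{lemma}\label{lem:blind}
Let $B\subset\omega$ be a ball, and consider one of the following settings.
\begin{itemize}
\item[(a)] There is one sample, and an observable with $\ell=0$ in $B$. We put $\fh=h$.
\item[(b)] There are two samples whose $(P_U,Q_U,\nabla\psi_U)$ agree in $B$ for all $U\in\cU$, and an observable such that $\ell$ has a bounded density in $B$. We put $\fh=h-\tilde h$.
\end{itemize}
Assume that $\fh_1+\fh_2=0$ in $B$ for all $U\in\cU$. Then, in $B$ and for all $U\in\cU$,
\[
\nabla\fh_1=0\quad\text{if }\mu_\n\ne\mu_\p,\qquad\qquad|\nabla\psi_U|\,|\nabla\fh_1|=0\quad\text{if }\mu_\n=\mu_\p.
\]
\end{lemma}

\begin{proof}
In setting (a) we put $\tilde J=0$. By \eqref{eq:first}, $(J-\tilde J)'[U]V=0$ for all $U\in\cU$ and $V\in C_c^\infty(B)$. Hence $(J-\tilde J)''[U](V,V)=0$ as well. We insert $V=\Delta\zeta_k$ in \eqref{eq:second} and use Lemma~\ref{lem:osc}.

The terms with $\cM''$ tend to zero, because $\dot\psi\to0$ uniformly. The remaining integrals over $\Omega\setminus B$ tend to zero, because there $\dot P,\dot Q\to0$ uniformly while $\nabla\dot\psi$ is bounded in $L^q$. In $B$ the linearized densities and fields of the two samples agree, and the recombination terms cancel exactly since $\fh_1+\fh_2=0$. What remains is $-2\int_B(\dot P+\dot Q)\nabla\dot\psi\cdot\nabla\fh_1\dx$. As $\dot P+\dot Q=2\Delta\zeta_k+o(1)$, we get
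\begin{equation}\label{eq:limit}
\int_B\Delta\zeta_k\,\Big(\frac{\alpha-\beta}{\lambda^2}\nabla\zeta_k+\nabla\rho_k\Big)\cdot\nabla\fh_1\dx\to0.
\end{equation}
Integration by parts gives, for any $\rho\in W^{2,q}_\loc(B)$,
\[
\int_B(\Delta\zeta_k\nabla\rho+\Delta\rho\,\nabla\zeta_k)\cdot\nabla\fh_1\dx=\int_B\big(\nabla\zeta_k\cdot\nabla\rho\;\Delta\fh_1-2\nabla^2\fh_1(\nabla\zeta_k,\nabla\rho)\big)\dx.
\]
We apply this with $\rho=\zeta_k$ and with $\rho=\rho_k$. In the second case the right-hand side tends to zero, and $\lambda^2\Delta\rho_k=(\alpha+\beta)\nabla\psi\cdot\nabla\zeta_k+o(1)$. Moreover $\nabla\zeta_k\otimes\nabla\zeta_k\to\frac12\varphi^2e\otimes e$ weakly-$*$. Since $\varphi$ is arbitrary, \eqref{eq:limit} yields
\begin{equation}\label{eq:symbol}
(\alpha-\beta)\Big(\nabla^2\fh_1(e,e)-\tfrac12\Delta\fh_1\Big)+(\alpha+\beta)(e\cdot\nabla\psi)(e\cdot\nabla\fh_1)=0\quad\text{in }B,
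\end{equation}
for every unit vector $e$. If $\alpha=\beta$, this forces one of the two gradients to vanish at each point, as claimed.

Let $\alpha\ne\beta$. In $B$, equations \eqref{eq:adj1}--\eqref{eq:adj2} with $\fh_2=-\fh_1$ give
\[
2\Delta\fh_1=(\alpha+\beta)\fh_3,\qquad2\nabla\psi\cdot\nabla\fh_1=(\alpha-\beta)\fh_3.
\]
Summing \eqref{eq:symbol} over an orthonormal basis, we find $(\alpha^2-\beta^2)(4-d)\,\fh_3=0$. Thus $\fh_3=0$ in $B$ for all $U\in\cU$. By \eqref{eq:adj3}, $\nabla\cdot((P+Q)\nabla\fh_1)$ is then locally bounded in $B$, uniformly in $U$. Lemma~\ref{lem:spike}(a) gives $\nabla\fh_1=0$.
\end{proof}

For the first sample, with $s_U$ the sensitivity of the current, we define three relatively closed subsets of $\omega$:
\begin{gather*}
N_s=\{x:\ s_U(x)=0\text{ for all }U\in\cU\},\qquad N_\psi=\{x:\ \nabla\psi_U(x)=0\text{ for all }U\in\cU\},\\
N_W=\{x:\ W_U(x)=W_0(x)\text{ for all }U\in\cU\}.
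\end{gather*}

\begin{proposition}\label{prop:nondeg}
In both cases, $N_s$, $N_\psi$ and $N_W$ have empty interior. In case (B), $N_W$ is empty.
\end{proposition}

\begin{proof}
We begin with a remark on the adjoint state of the current at $U=0$. It cannot satisfy $h_1=-h_2=c$ on a ball, with $c$ constant. Otherwise $(h_1-c,h_2+c)$, which solves $\cA u=0$, would vanish in $\Omega$ by Lemma~\ref{lem:ucp}. This is impossible, because $h_1$ takes different values on the two contacts.

\emph{Case (A).} The remark and Lemma~\ref{lem:blind} show that $N_s$ contains no ball. For $N_\psi$ and $N_W$, apply Lemma~\ref{lem:spike}(b) and (c) with $\varsigma=0$.

\emph{Case (B).} We claim that $U\mapsto\ell(P_U,Q_U,\psi_U)$ is not constant on $\cU$ whenever $\ell\ne0$ is supported in a finite set $F\subset\Omega$. Suppose that it is constant. By \eqref{eq:first}, the observable $(0,\ell)$ has zero sensitivity for all $U\in\cU$. Choose a ball $B\subset\Omega\setminus F$ on which $\nabla\psi_0\ne0$, and take $U=0$. Lemma~\ref{lem:blind} gives $h_1=-h_2=c$ in $B$. Then \eqref{eq:adj1} gives $h_3=0$ in $B$, and \eqref{eq:adj3} with \eqref{eq:Mprime} gives $z^2\langle h_3\rangle=0$.

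So the nonlocal term in \eqref{eq:adj3} is absent. Since $P_0,Q_0\in C^1(\Omega)$, we can expand the divergence in \eqref{eq:adj3} and substitute \eqref{eq:adj1}--\eqref{eq:adj2}. It follows that $h-(c,-c,0)$ satisfies the inequality of Lemma~\ref{lem:ucp} in the connected set $\Omega\setminus F$, and hence vanishes. As $h\in X_{q'}$, we get $h=0$. Then $\ell=0$ by \eqref{eq:adjweak}, and the claim is proved.

Applied to $W(x)$, the claim gives $N_W=\emptyset$. Applied to $\psi(x)-\psi(x')$, it shows that $N_\psi$ contains no ball. Finally, suppose that $N_s$ contains a ball. By the remark and Lemma~\ref{lem:adjoint}(b), there is a smaller ball on which $\nabla h_1\ne0$ for all small $U$. By Lemma~\ref{lem:blind}, $\nabla\psi_U=0$ on that ball for all small $U\in\cU$, and so for all $U\in\cU$ by analyticity. This contradicts the statement on $N_\psi$.
\end{proof}

\subsection{The pole of the recombination rate}

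Set $\tau=\tau_\n\alpha+\tau_\p\beta$, $\vartheta=\tau_\n\alpha/\tau\in(0,1)$ and
\[
T=\vartheta P+(1-\vartheta)Q+\tau_0/\tau.
\]
The Shockley--Read--Hall denominator equals $\tau T$, and $(T,W)$ determines $(P,Q)$. For fixed $P$ and $Q$, polynomial division gives
\begin{equation}\label{eq:polar}
R(P+t,Q+t)=\frac{\pi(W)}{t+T}+\text{a polynomial in }t,
\end{equation}
where
\[
\tau\,\pi(W)=\alpha\beta(P-T)(Q-T)-1=-\alpha\beta\Big((1-\vartheta)W-\frac{\tau_0}\tau\Big)\Big(\vartheta W+\frac{\tau_0}\tau\Big)-1.
\]
Thus $\pi$ is a polynomial of degree exactly two. We denote its critical point by $W_c$.

\begin{lemma}\label{lem:pole}
Let two samples be indistinguishable on $\omega$. At each $x_0\in\omega\setminus N_s$ and for all $U\in\cU$,
\begin{equation}\label{eq:pole}
(W_U-\tilde W_U)(W_U+\tilde W_U-2W_c)=0,\qquad\pi(W_U)\,(T_U-\tilde T_U)=0.
\end{equation}
\end{lemma}

\begin{proof}
Let $\varrho=R_P+R_Q$. Adding \eqref{eq:adj1} and \eqref{eq:adj2} for the current, we obtain
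\[
\Delta s=s\,\varrho(P,Q)+H,\qquad H=(\alpha-\beta)h_3-\nabla\psi\cdot\nabla(h_1-h_2).
\]
Both $s$ and $H$ are stable. By Corollary~\ref{cor:data}, $s\,[\varrho(P,Q)-\varrho(\tilde P,\tilde Q)]=\tilde H-H$ in $\omega$ for all $U\in\cU$. This identity holds at every point, since both sides are continuous. We evaluate it at the center of the spike \eqref{eq:spike} and let $\varepsilon\to0$. By \eqref{eq:shift},
\[
s\,\frac{\mathrm d}{\mathrm dt}\Big[R(P+t,Q+t)-R(\tilde P+t,\tilde Q+t)\Big]=\tilde H-H
\]
for all small $t$, where all functions are taken at $x_0$ and at the state $U$.

If $s_U(x_0)\ne0$, the rational function in brackets is therefore affine in $t$, and the polar parts in \eqref{eq:polar} agree. This means $\pi(W)=\pi(\tilde W)$ and $\pi(W)(T-\tilde T)=0$, which is \eqref{eq:pole}. The condition $s_U(x_0)\ne0$ holds on a nonempty open subset of $\cU$, and the left-hand sides of \eqref{eq:pole} are analytic in $U$. So \eqref{eq:pole} holds on all of $\cU$.
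\end{proof}

\subsection{Proof of Theorem~\ref{thm:full} and of Theorem~\ref{thm:window}(i)}

\begin{proposition}\label{prop:states}
In case (A) or (B), let the samples be indistinguishable on $\omega$. Then $C=\tilde C$ and $\psi_0=\tilde\psi_0$ in $\omega$. Moreover, for all $U\in\cU$,
\[
(P_U,Q_U,\nabla\psi_U,z\eta_U)=(\tilde P_U,\tilde Q_U,\nabla\tilde\psi_U,z\tilde\eta_U)\quad\text{in }\omega.
\]
\end{proposition}

\begin{proof}
\emph{Step 1. The densities, up to a reflection.} Let $N_+$ be the set of points of $\omega$ where $W_U=\tilde W_U$ for all $U\in\cU$. Let $N_-$ be the set where $W_U+\tilde W_U=2W_c$ for all $U\in\cU$. Both are relatively closed.

Let $x\in\omega\setminus(N_s\cup N_W)$. Then $W_U(x)$ takes an interval of values, so $\pi(W_U(x))$ does not vanish identically. By \eqref{eq:pole} and analyticity, $T_U(x)=\tilde T_U(x)$ for all $U$, and $x\in N_+\cup N_-$. Such points are dense by Proposition~\ref{prop:nondeg}. Hence
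\[
T_U=\tilde T_U\ \text{ in }\omega\text{ for all }U\in\cU,\qquad\omega=N_+\cup N_-.
\]

\emph{Step 2. The reflection does not occur.} In case (A), $N_-$ has empty interior by Lemma~\ref{lem:spike}(b) and (c). Thus $N_+=\omega$.

In case (B), $N_+\cap N_-\subset N_W=\emptyset$, so one of the two sets is all of $\Omega$. Suppose that $N_-=\Omega$. By Lemma~\ref{lem:spike}(b), $\nabla\tilde\psi_U=-\nabla\psi_U$ for all $U\in\cU$. In particular $\tilde\psi_0=c-\psi_0$ for a constant $c$, and
\[
2W_c=W_0+\tilde W_0=4\mu_\n\sinh(c/2)\cosh(\psi_0-c/2).
\]
Since $\psi_0$ is not constant, $c=0$ and $W_c=0$. Then $0=T_0-\tilde T_0=(2\vartheta-1)W_0$, so $\vartheta=1/2$. Step 1 now gives $\tilde P+\tilde Q=P+Q$ and $\tilde W=-W$ for all $U\in\cU$. By \eqref{eq:IU}, $\tilde I=-I$ on $\cU$. Hence $\tilde s=-s$, and Corollary~\ref{cor:data} gives $N_s=\Omega$. This contradicts Proposition~\ref{prop:nondeg}.

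In both cases, $(P_U,Q_U)=(\tilde P_U,\tilde Q_U)$ in $\omega$. Taking $U=0$ gives $\psi_0=\tilde\psi_0$ there. Lemma~\ref{lem:spike}(b) with $\varsigma=-1$ gives $\nabla\psi_U=\nabla\tilde\psi_U$. Subtracting the Poisson equations, we find
\begin{equation}\label{eq:ions}
z\,\big(\cF(\eta_U)-\cF(\tilde\eta_U)\big)=\tilde C-C\quad\text{in }\omega\text{ for all }U\in\cU.
\end{equation}
If $z=0$, the proof is complete.

\emph{Step 3. Separating the ions from the doping.} Let $z\ne0$. On a ball $B\subset\omega$, the difference $\gamma_U=\eta_U-\tilde\eta_U$ is constant in $x$ and analytic in $U$. Suppose that it does not vanish identically. Since $B\not\subset N_\psi$, analyticity provides $U\in\cU$ with $\gamma_U\ne0$ and $\nabla\psi_U\not\equiv0$ in $B$.

The function $\cF'$ is even and strictly decreasing on $[0,\infty)$. So $\cF'(\eta_U)=\cF'(\tilde\eta_U)$ only where $\eta_U=\gamma_U/2$. We can thus find a ball $B'\subset B$ on whose closure $\nabla\psi_U\ne0$ and $\cF'(\eta_U)\ne\cF'(\tilde\eta_U)$. Differentiating \eqref{eq:ions} in $U$ gives
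\[
\dot\eta=\dot\gamma\,\Theta\quad\text{in }B',\qquad\Theta=\frac{\cF'(\tilde\eta_U)}{\cF'(\tilde\eta_U)-\cF'(\eta_U)}\in W^{2,q}(B').
\]
Take the directions of Lemma~\ref{lem:osc} in $B'$, with $\varphi\,e\cdot\nabla\psi_U\not\equiv0$. Then $\dot\gamma\to0$, so $\Delta\dot\psi=-\dot\gamma\,\Delta\Theta/z\to0$ in $L^q(B')$. However,
\[
\lambda^2\Delta\dot\psi=(\alpha-\beta)\Delta\zeta_k+(\alpha+\beta)b_k+o(1).
\]
This is unbounded in $L^q(B')$ if $\alpha\ne\beta$, and it does not tend to zero if $\alpha=\beta$. We have reached a contradiction. Hence $\eta_U=\tilde\eta_U$ in $\omega$, and $C=\tilde C$ there by \eqref{eq:ions}.
\end{proof}

Case (A) proves Theorem~\ref{thm:window}(i). For $\omega=\Omega$, the proposition shows that the samples coincide. After exchanging the samples if necessary, this covers Theorem~\ref{thm:full} outside the exceptional case.

It remains to consider a homogeneous sample with $\alpha=\beta$. Then $W_0$ is constant. We set $\psi=\psi_0$ and $\hat P=\hat Q+W_0$, which reduces the system to the scalar equation
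\[
-\Delta\hat Q+R(U+\hat Q+W_0,\,U+\hat Q)=0,\qquad\hat Q\in Q_0+W^{1,q}_D.
\]
At equilibrium $R_P+R_Q>0$, so this equation has a solution near $Q_0$ for small $U$. By uniqueness we have found $y_U$, and \eqref{eq:IU} gives $I=0$. This completes the proof of Theorem~\ref{thm:full}.\qed

\section{Determination of the doping away from the light}\label{sec:far}

In this section $\mu_\n\ne\mu_\p$, and the two samples are indistinguishable on $\omega$.

\subsection{Recovery of the linearized solution operator}

Light acts on the two continuity equations through the same source $G$. The next result shows that the nonlinear data nevertheless give access to different sources in the two equations.

\begin{proposition}\label{prop:green}
Let $E\subset\Omega$ be open and connected, with $E\cap\omega\ne\emptyset$ and $C=\tilde C$ almost everywhere in $E$. Then $\psi_0=\tilde\psi_0$ and $z\eta_0=z\tilde\eta_0$ in $E$. Moreover, let $f=(f_1,f_2)$ be bounded and compactly supported in $E$, with $\int f_1\dx=\int f_2\dx$. Then there is a constant $c$ such that
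\[
\tilde\cA^{-1}f-\cA^{-1}f=c\,(1,-1)\quad\text{in }E.
\]
\end{proposition}

\begin{proof}
Fix a ball $B\subset E\cap\omega$. By Proposition~\ref{prop:states}, for $U\in\cU$ the difference $\psi_U-\tilde\psi_U$ equals a constant $c_U$ in $B$, and $c_0=0$. The vector
\[
w=(P-\tilde P,\ Q-\tilde Q,\ \psi-\tilde\psi-c_U)
\]
vanishes in $B$. As $z\eta=z\tilde\eta$ in $B$, we have $z(\eta-\tilde\eta)=-z^2w_3$ throughout $\Omega$. The Poisson equations therefore bound $|\Delta w_3|$ by a multiple of $|w|$ in $E$.

Since $U$ is smooth in $\Omega$, the densities belong to $W^{2,q}_\loc(\Omega)\subset C^1(\Omega)$ and satisfy
\[
\Delta P=\nabla P\cdot\nabla\psi+P\Delta\psi+R-G,\qquad\Delta Q=-\nabla Q\cdot\nabla\psi-Q\Delta\psi+R-G.
\]
Subtracting the equations of the second sample, we see that Lemma~\ref{lem:ucp} applies to $w$. So $w=0$ in $E$, and the first assertion follows with $U=0$.

Now consider the observable given by $h^D=0$ and
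\[
\ell(P,Q,\psi)=\int_\Omega\big[f_1\,(P/P_0-\psi)+f_2\,(Q/Q_0+\psi)\big]\dx.
\]
It is the same for both samples, because $(P_0,Q_0)=(\tilde P_0,\tilde Q_0)$ in $E$. Since $w=0$ in $E$ and $\int f_1\dx=\int f_2\dx$, we have $J=\tilde J$ on $\cU$. By \eqref{eq:first}, the two sensitivities agree in $B$ for all $U\in\cU$. Lemma~\ref{lem:blind}(b) shows that $(\tilde h_1-h_1,\tilde h_2-h_2)=c\,(1,-1)$ in $B$ at $U=0$.

By \eqref{eq:u}, the adjoint states at $U=0$ are $(\cA^{-1}f,0)$ and $(\tilde\cA^{-1}f,0)$. The function $u=\tilde\cA^{-1}f-\cA^{-1}f-c\,(1,-1)$ solves $\cA u=0$ in $E$ and vanishes in $B$. By Lemma~\ref{lem:ucp}, it vanishes in $E$.
\end{proof}

We rewrite this result in Schr\"odinger form. With $D=\operatorname{diag}(P_0^{1/2},Q_0^{1/2})$, we have $D^{-1}\cA D^{-1}=-\Delta+\Lambda$ in $\Omega$, where
\begin{equation}\label{eq:Lambda}
\Lambda=\frac{\Delta\psi_0}2\begin{pmatrix}1&0\\0&-1\end{pmatrix}+\frac{|\nabla\psi_0|^2}4\,\mathrm{Id}+r_0\,D^{-1}\begin{pmatrix}1&1\\1&1\end{pmatrix}D^{-1}.
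\end{equation}
This matrix is symmetric and locally bounded, and $\Lambda=\tilde\Lambda$ in $E$. The vector $Z^\circ=(P_0^{1/2},-Q_0^{1/2})$ solves $(-\Delta+\Lambda)Z^\circ=0$. For $f$ and $c$ as in Proposition~\ref{prop:green}, set
\[
Z=D\cA^{-1}f,\qquad\tilde Z=\tilde D\tilde\cA^{-1}f,\qquad w=\tilde Z-c\tilde Z^\circ-Z.
\]
Since $D^{-1}f=\tilde D^{-1}f$, we obtain
\begin{equation}\label{eq:w}
w=0\ \text{ in }E,\qquad(-\Delta+\tilde\Lambda)w=(\Lambda-\tilde\Lambda)Z\ \text{ in }\Omega.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:window}(ii)}

Consider the largest open set on which $C=\tilde C$ almost everywhere. By part (i), it has a component $E$ that meets $\omega$. By Proposition~\ref{prop:green}, it suffices to prove that $E=\Omega$. The open set $\Omega'=\Omega\setminus(S\cup\tilde S)$ has full measure. It is connected, since a closed set of zero $(d-1)$-dimensional measure does not disconnect a domain. Thus it suffices to show that $\partial E\cap\Omega'$ is empty. Suppose that it is not.

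\emph{Step 1. Choice of a point on a junction.} By maximality, $\partial E\cap\Omega\subset\Sigma\cup\tilde\Sigma$. If some point of $\partial E\cap\Omega'$ lies on only one of $\Sigma,\tilde\Sigma$, we call it $x_0$.

Otherwise $\partial E\cap\Omega'\subset\Sigma\cap\tilde\Sigma$, and we take any point $x_0$ of this set. A small cylinder around $x_0$ is cut by $\Sigma$ into two sides, and neither side meets $\partial E$. At least one side lies in $E$, and by maximality exactly one does. Hence $\Sigma=\partial E$ near $x_0$, and likewise $\tilde\Sigma=\partial E$ near $x_0$.

In both situations, $\Sigma\cup\tilde\Sigma$ is a single Lipschitz graph in a cylinder $O\Subset\Omega$ around $x_0$. We choose coordinates so that its lower side $O^-$ lies in $E$. On the upper side $O^+$, the difference $C-\tilde C$ is a constant $\gamma$, and $\gamma\ne0$ by maximality. The functions $\psi_0-\tilde\psi_0$, $\nabla(\psi_0-\tilde\psi_0)$ and $z(\eta_0-\tilde\eta_0)$ are continuous and vanish at $x_0$. By \eqref{eq:Lambda} and the Poisson equation,
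\begin{equation}\label{eq:jump}
\Lambda_{11}-\tilde\Lambda_{11}=-\frac\gamma{2\lambda^2}\mathbf 1_{O^+}+\kappa\quad\text{in }O,\qquad\kappa\text{ continuous},\quad\kappa(x_0)=0.
\end{equation}

\emph{Step 2. Sources that approach the junction.} Let $\Phi\in C^\infty(\R^d)$ agree outside the unit ball with $\partial_1^2$ of the fundamental solution of the Laplacian. Then $\Phi\in L^2(\R^d)$. Put $x_\varepsilon=x_0-L\varepsilon e_d$, with $L$ so large that $\overline B(x_\varepsilon,\varepsilon)\subset O^-$ for small $\varepsilon$. Choose $\theta\in C_c^\infty(O)$ equal to $1$ near $x_0$, and set
\[
\Phi_\varepsilon=\varepsilon^{-d/2}\Phi\big((\cdot-x_\varepsilon)/\varepsilon\big),\qquad\Psi_\varepsilon=(\theta\Phi_\varepsilon,0).
\]
Then $\Phi_\varepsilon\to0$ weakly in $L^2$, and in $C^1$ away from $x_0$. Moreover $\Delta\Phi_\varepsilon$ is supported in $O^-$. Therefore
\begin{equation}\label{eq:Psi}
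(-\Delta+\Lambda)\Psi_\varepsilon+(\Delta\Phi_\varepsilon,0)\to0\quad\text{weakly in }L^2(\Omega),
\end{equation}
and the same holds with $\tilde\Lambda$.

Fix $f^\sharp\in C_c^\infty(E)$ with integral $1$, and define
\[
f_\varepsilon=\big(-P_0^{1/2}\Delta\Phi_\varepsilon+t_\varepsilon f^\sharp,\ 0\big),\qquad t_\varepsilon=\int P_0^{1/2}\Delta\Phi_\varepsilon\dx=\int\Delta(\theta P_0^{1/2})\,\Phi_\varepsilon\dx\to0.
\]
This source is admissible in Proposition~\ref{prop:green}. By \eqref{eq:Psi}, $\cA(D^{-1}\Psi_\varepsilon)-f_\varepsilon\to0$ weakly in $L^2$, and likewise for the second sample. Since $\cA^{-1}$ and $\tilde\cA^{-1}$ are compact on $L^2$, both $Z_\varepsilon-\Psi_\varepsilon$ and $\tilde Z_\varepsilon-\Psi_\varepsilon$ tend to zero in $L^2(\Omega)$. Restricting to $E$ gives $c_\varepsilon\to0$. Hence $w_\varepsilon\to0$ in $L^2(\Omega)$.

\emph{Conclusion.} Testing \eqref{eq:w} with $\Psi_\varepsilon$ gives
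\[
\int w_\varepsilon\cdot(-\Delta+\tilde\Lambda)\Psi_\varepsilon\dx=\int(\Lambda-\tilde\Lambda)Z_\varepsilon\cdot\Psi_\varepsilon\dx.
\]
The left-hand side tends to zero by \eqref{eq:Psi}, because $w_\varepsilon$ vanishes on the support of $\Delta\Phi_\varepsilon$. By \eqref{eq:jump}, the right-hand side equals
\[
-\frac\gamma{2\lambda^2}\int_{O^+}\theta^2\Phi_\varepsilon^2\dx+o(1).
\]
The set $O^+$ contains a truncated cone with vertex $x_0$, and $\Phi$ is analytic and not identically zero outside the unit ball. So the last integral stays bounded away from zero. This contradicts $\gamma\ne0$.\qed

\subsection{Proof of Theorem~\ref{thm:window}(iii)}

We apply Proposition~\ref{prop:green} with $E=\Omega\setminus K$. Choose an open set $O$ with $K\subset O\Subset\Omega$, and $\theta\in C_c^\infty(O)$ equal to $1$ near $K$. Let $Y,\tilde Y\in H^2_\loc(O)$ solve $(-\Delta+\Lambda)Y=0$ and $(-\Delta+\tilde\Lambda)\tilde Y=0$ in $O$. By elliptic regularity both are $C^1$. Set $u=D^{-1}\theta Y$. The source
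\[
f=\cA u=-D\,(2\nabla\theta\cdot\nabla Y+\Delta\theta\,Y)
\]
is bounded and compactly supported in $E$. Moreover $f_1-f_2=-\nabla\cdot(P_0\nabla u_1-Q_0\nabla u_2)$ has zero integral. So \eqref{eq:w} holds with $Z=\theta Y$, and $w$ is supported in $K$. Testing with $\tilde Y$ gives
\[
\int_K(\Lambda-\tilde\Lambda)Y\cdot\tilde Y\dx=0.
\]
By Lemma~\ref{lem:cgo}, $\Lambda=\tilde\Lambda$ in $\Omega$.

The vector $Z^\circ-\tilde Z^\circ$ now lies in the kernel of $-\Delta+\Lambda$ and vanishes in $E$. By Lemma~\ref{lem:ucp} it vanishes in $\Omega$, that is, $\psi_0=\tilde\psi_0$. Since $z\eta_0=z\tilde\eta_0$ in $E$, we have $zv_\io=z\tilde v_\io$, and hence $zn_\io=z\tilde n_\io$ in $\Omega$ at equilibrium. The Poisson equation gives $C=\tilde C$. So the samples coincide.\qed

\appendix
\section{Two classical lemmas}

The first lemma is the unique continuation principle, see \cite[Section 17.2]{Hormander}. The vector-valued form follows by summing the scalar Carleman estimate over the components.

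\begin{lemma}\label{lem:ucp}
Let $O\subset\R^d$ be open and connected, and let $w\in H^2_\loc(O;\R^m)$ satisfy $|\Delta w|\le M(|w|+|\nabla w|)$ almost everywhere, with $M$ locally bounded. If $w$ vanishes on a nonempty open subset of $O$, then $w=0$.
\end{lemma}

The second is the density theorem of Sylvester and Uhlmann \cite{SU}, written for systems.

\begin{lemma}\label{lem:cgo}
Let $O\subset\R^3$ be open and bounded, and let $\Lambda,\tilde\Lambda\in L^\infty(O;\R^{2\times2})$ agree outside a compact set $K\subset O$. Suppose that $\int_K(\Lambda-\tilde\Lambda)Y\cdot\tilde Y\dx=0$ for all $H^2_\loc(O)$ solutions of $\Delta Y=\Lambda Y$ and $\Delta\tilde Y=\tilde\Lambda\tilde Y$. Then $\Lambda=\tilde\Lambda$.
\end{lemma}

\begin{proof}
By bilinearity, the identity extends to complex solutions. For $\kappa\in\mathbb C^3$ with $\kappa\cdot\kappa=0$ and $|\kappa|\ge1$, the operator $\Delta+2\kappa\cdot\nabla$ has a right inverse on $L^2(O)$ whose norm is at most a constant times $|\kappa|^{-1}$ \cite{SU,Hahner}. For large $|\kappa|$ and $|\tilde\kappa|$, Neumann series therefore give solutions
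\[
Y=e^{\kappa\cdot x}(e_j+\rho),\qquad\tilde Y=e^{\tilde\kappa\cdot x}(e_l+\tilde\rho),\qquad\|\rho\|_{L^2}+\|\tilde\rho\|_{L^2}=O(|\kappa|^{-1}+|\tilde\kappa|^{-1}).
\]
For any $\xi\in\R^3$ there are arbitrarily large null vectors with $\kappa+\tilde\kappa=i\xi$. In the limit, the Fourier transform of each entry of $\Lambda-\tilde\Lambda$ vanishes at $\xi$.
\end{proof}

\end{document}
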